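\documentclass[preprint,showpacs,amsmath,amssymb]{revtex4}
\usepackage{bm}
\newcommand{\av}[1]{\langle #1\rangle}

\begin{document}

\title{Onset and Completion of the Return to the Maxwellian
in a Freely Cooling Granular Gas}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Simulations of freely cooling granular gases show that the scaled velocity
distribution does not keep the shape given by the Boltzmann equation, but
drifts back towards the Maxwellian. The law of this drift is derived here.
For nearly elastic particles at any fluid density, its onset is due to the
temperature fluctuations carried by the heat and sound modes, and its rate is
obtained in closed form with no adjustable parameter. For disks the second
Sonine coefficient always rises, at first logarithmically in time. For a
dilute gas at fixed inelasticity, the growing flow field completes the return
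while the density is still uniform: the $\ell$-th Sonine coefficient is its
Boltzmann value times $(E_{\rm Haff}/E)^\ell$, where $E$ is the kinetic
energy. These laws are derived within fluctuating hydrodynamics and kinetic
theory. For a lattice gas with the same collision rule, the whole crossover
from the Boltzmann shape to the Maxwellian is proved without any closure
assumption.
\end{abstract}
\pacs{45.70.-n, 51.10.+y, 05.20.Dd}

\maketitle

A gas of inelastic hard spheres left to itself is one of the simplest systems
in which nonequilibrium correlations can be watched as they grow. Started
from equilibrium, it first loses energy uniformly according to Haff's law
\cite{Haff}; this stage is the homogeneous cooling state (HCS). In a large
system, vortices appear later \cite{NE00}, and then dense clusters \cite{GZ}.

For the HCS, the Boltzmann equation gives a velocity distribution of fixed,
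non-Gaussian shape \cite{NE98}, and simulations of dilute systems that stay
homogeneous confirm it \cite{MS}. In a large system of disks, however,
Nakanishi found that this shape is only touched briefly \cite{Nak}. The
distribution turns back towards the Maxwellian long before clustering, unless
the velocities are repeatedly shuffled among the particles. The same was
found for spheres \cite{KN}. Brey and Ruiz-Montero saw a similar evolution in
Monte Carlo simulations of the spatially resolved Boltzmann equation, and
sought its origin in the density and velocity fields \cite{BR}. A Gaussian
shape has also been observed in the late stage of cooling \cite{DP} and in
lattice models \cite{BMP}.

On the theoretical side, fluctuating hydrodynamics has given the structure
factors \cite{NE00} and the decay of the energy \cite{BE,KN}. For randomly
driven fluids, van Noije {\it et al.} explained how to obtain fluctuation
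corrections to averages, including the one-particle distribution, by
expanding about local equilibrium \cite{NETP}; I use their idea below. For
free cooling, I know of no formula for the drift of the shape, and of no
derivation of its sign.

Three results are obtained here. The first, Eq.~(\ref{onset}), is the rate at
which the drift begins in a nearly elastic fluid. The second,
Eq.~(\ref{return}), describes the complete return of all the Sonine
coefficients in a dilute gas. Both are asymptotic results that rest on the
usual assumptions of fluctuation theory, stated where they are used; they are
not theorems about the Newtonian dynamics. The third, Eq.~(\ref{theorem}), is
a theorem, which establishes the same return law for a many-particle lattice
model.

Consider an infinite system of smooth spheres of unit mass and diameter
$\sigma$ in $d\ge2$ dimensions, with number density $n$ and volume fraction
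$\phi$. It is in equilibrium at temperature $T_0$ at time zero. A collision
along the unit vector $\bm n$ gives
\begin{equation}
\bm v_i'=\bm v_i-\beta v_n\bm n,\qquad
\bm v_j'=\bm v_j+\beta v_n\bm n,\qquad
v_n=\bm n\cdot(\bm v_i-\bm v_j),
\label{rule}
\end{equation}
where $\beta=(1+r)/2$ and $r$ is the restitution coefficient. Put
$\epsilon=1-r^2$. Let $T$ and $\omega$ be the temperature and the collision
frequency of the HCS. Time is counted in collisions per particle,
$d\tau=\omega\,dt$. Then $T\propto e^{-\gamma\tau}$, with
$\gamma\simeq\epsilon/d$ for small $\epsilon$, and the length
$l_0=\sqrt T/\omega$ is constant.

The shape is measured as in Ref.~\cite{Nak}. With $\bar T=\av{v^2}/d$, the
distribution is written as the Maxwellian of temperature $\bar T$ times
$\sum_\ell a_\ell S_\ell(v^2/2\bar T)$, where $S_\ell$ are the Sonine
polynomials, $a_0=1$, and $a_1=0$. In Fourier space this reads
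\begin{equation}
\av{e^{i\bm p\cdot\bm v}}=e^{-z}\sum_{\ell\ge0}a_\ell\frac{z^\ell}{\ell!},
\qquad z=\tfrac12\bar Tp^2,
\label{gen}
\end{equation}
understood as an identity between Taylor coefficients. The stationary values
given by the Boltzmann equation are denoted by $a_\ell^*$. They are
$O(\epsilon)$ for $\ell\ge2$; for disks, $a_2^*\simeq-\epsilon/4$
\cite{NE98}.

I begin with the onset of the drift, in the limit
\begin{equation}
\epsilon\to0,\qquad \tau\to\infty,\qquad s=\gamma\tau\ \mbox{bounded}.
\label{limit}
\end{equation}
Write the local density, flow velocity, and temperature as $n(1+\rho)$,
$\bm u=\sqrt T\,\bm w$, and $T(1+\theta)$, keeping wave numbers below a fixed
hydrodynamic cutoff. Two assumptions are made. The first is that all other
degrees of freedom relax in a few collisions, so that the local distribution
is that of the HCS with the local $\bm u$ and temperature, up to gradient
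terms. The second is that the fields obey linearized fluctuating
hydrodynamics \cite{NE00}.

By the first assumption, the left side of Eq.~(\ref{gen}) is
\[
\Bigl\langle e^{i\bm p\cdot\bm u}\,e^{-z'}
\sum_\ell a_\ell^*\frac{z'^{\,\ell}}{\ell!}\Bigr\rangle,
\qquad z'=\tfrac12T(1+\theta)p^2,
\]
where the average is over particles and
$\bar T=T\av{1+\theta}+\av{u^2}/d$. Multiply by $e^z$ and expand to second
order in the fields. In the term $\ell=0$, the contributions of $\av\theta$
and $\av{u^2}$ cancel, leaving $1+z^2\av{\theta^2}/2$. The other terms carry
an extra factor $a_\ell^*=O(\epsilon)$. Wavelengths shorter than the cutoff
add only a constant after the initial transient. Thus, at leading order,
\begin{equation}
\frac{da_2}{d\tau}=\frac{d\av{\theta^2}}{d\tau},\qquad
\frac{da_\ell}{d\tau}=0\quad(\ell\ge3).
\label{var}
\end{equation}

The temperature couples linearly only to the density and to the longitudinal
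velocity $w_\parallel$. Let $nTZ$ be the pressure and $\chi$ the pair
correlation at contact, and define
\[
B=\frac{d(nZ)}{dn},\qquad g=\frac{d\ln(n\chi)}{d\ln n},\qquad
\kappa=\frac{c_p}{c_v}=1+\frac{2Z^2}{Bd}.
\]
Let $\omega D_l$ be the longitudinal kinematic viscosity, and $\omega D_T$
the heat conductivity divided by $nc_v$. All these are properties of the
elastic fluid. The vector
$y=\sqrt n\,(\sqrt B\rho,\,w_\parallel,\,\sqrt{d/2}\,\theta)$ has the unit
matrix as its equilibrium structure factor. In these variables, Eqs.~(7) and
(13) of Ref.~\cite{NE00} become
\begin{equation}
\partial_\tau y_{\bm k}=\mathsf M_ky_{\bm k}+\mbox{noise},\qquad
\mathsf M_k=-ikl_0c_s\mathsf C+\gamma\mathsf R-k^2\mathsf D,
\label{hydro}
\end{equation}
where $\mathsf D={\rm diag}(0,D_l,D_T)$, the noise covariance is
$2k^2\mathsf D$, and
\[
\mathsf C=\begin{pmatrix}0&\cos\alpha&0\\ \cos\alpha&0&\sin\alpha\\
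0&\sin\alpha&0\end{pmatrix},\qquad
\mathsf R=\begin{pmatrix}0&0&0\\0&\frac12&0\\
-g\sqrt{d/2B}&0&-\frac12\end{pmatrix}.
\]
Here $c_s^2=\kappa B$ and $\tan\alpha=Z\sqrt{2/(Bd)}$, so that
$\cos^2\alpha=1/\kappa$.

The structure factor obeys
$\dot\Sigma=\mathsf M_k\Sigma+\Sigma\mathsf M_k^\dagger+2k^2\mathsf D$ with
$\Sigma(0)=1$. Hence $\dot\Sigma$ solves the homogeneous equation, with the
initial value $\gamma(\mathsf R+\mathsf R^T)$. Equation (\ref{var}) gives
\begin{equation}
\frac{da_2}{d\tau}=\frac{2\gamma}{nd}\int\frac{d^dk}{(2\pi)^d}
\Bigl[e^{\mathsf M_k\tau}(\mathsf R+\mathsf R^T)
e^{\mathsf M_k^\dagger\tau}\Bigr]_{33}.
\label{integral}
\end{equation}

To evaluate this, note that $\mathsf C$ has the heat mode
$e_H=(-\sin\alpha,0,\cos\alpha)$ with eigenvalue $\mu_H=0$, and the sound
modes $e_\pm=(\cos\alpha,\pm1,\sin\alpha)/\sqrt2$ with $\mu_\pm=\pm1$. In
this basis the diagonal elements of $\gamma\mathsf R$ are
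$(\lambda,-\lambda/2,-\lambda/2)$ and those of $\mathsf D$ are
$(D_H,D_s,D_s)$, where
\begin{equation}
\lambda=\frac\gamma\kappa\Bigl(\frac{gZ}{B}-\frac12\Bigr),\qquad
D_H=\frac{D_T}\kappa,\qquad 2D_s=D_l+(\kappa-1)D_H.
\label{modes}
\end{equation}
Put $k=k'/\sqrt\tau$. In the limit (\ref{limit}), the term of
$\mathsf M_k\tau$ that contains $\mathsf C$ is of order $\sqrt\tau$ and the
others are bounded. Since the $\mu_j$ are distinct, first-order perturbation
theory gives, for each $k'\ne0$,
\[
e^{\mathsf M_k\tau}=\sum_je_je_j^T
\exp\bigl(-i\mu_jk'l_0c_s\sqrt\tau+s\mathsf R_{jj}-k'^2\mathsf D_{jj}\bigr)
+o(1).
\]
The limit can be taken under the integral. Indeed, $\mathsf D$ annihilates no
eigenvector of $\mathsf C$, so for $\gamma=0$ the propagator is bounded by a
Gaussian in $k'$ below the cutoff, and $\gamma\mathsf R$ multiplies this
bound by at most $e^{O(s)}$. Products of two different modes oscillate and
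drop out by the Riemann--Lebesgue lemma. The remaining integrals are
Gaussian, with the weights $(e_H)_3^2=1/\kappa$ and
$(e_\pm)_3^2=(\kappa-1)/2\kappa$. The result is
\begin{equation}
\frac{da_2}{d\tau}=\frac{4\lambda}{n\kappa d}
\left[\frac{e^{2\lambda\tau}}{(8\pi D_H\tau)^{d/2}}
-\frac{\kappa-1}{2}\,\frac{e^{-\lambda\tau}}{(8\pi D_s\tau)^{d/2}}\right].
\label{onset}
\end{equation}
It does not depend on the cutoff. Gradient corrections to the local
distribution, and inelastic corrections to the pressure, the transport
coefficients, and the noise, bring extra factors of $k\sim\tau^{-1/2}$ or
$\epsilon$ and vanish in the limit.

Although the two terms compete, the sign can be determined. Since
$Z-1\propto n\chi$, one has $B=Z+(Z-1)g$ and $2gZ-B=g(Z+1)-Z$. This is
positive whenever $\chi$ does not decrease with density, so $\lambda>0$
throughout the fluid range. For $d=2$, the bracket in Eq.~(\ref{onset}) times
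$8\pi\tau$ is then at least
\[
\frac1{D_H}-\frac{\kappa-1}{D_l+(\kappa-1)D_H}=\frac{D_l}{2D_HD_s}>0.
\]
For disks, therefore, $a_2$ rises from its negative Boltzmann value whatever
the transport coefficients are. For $1\ll\tau\ll1/\gamma$,
\begin{equation}
a_2(\tau)\simeq{\rm const}+\frac{\lambda D_l}{8\pi n\kappa D_HD_s}\ln\tau,
\label{log}
\end{equation}
so there is no plateau, even at first order in $\epsilon$. At low density,
$\kappa=2$, $\lambda=\epsilon/8$, and $l_0^2=1/(4\pi n^2\sigma^2)$, while
$D_l=l_0^2$ and $D_H=2l_0^2$ in the lowest Sonine approximation. The
coefficient of $\ln\tau$ is then $\epsilon n\sigma^2/96$.

For $d=3$, put $\eta=(\kappa-1)/2$. The drift is positive if
$D_s/D_H=\eta+D_l/2D_H$ exceeds $\eta^{2/3}$. As
$\eta^{2/3}-\eta\le4/27$, it is enough that $D_l/D_H>8/27$; the dilute value
is $8/9$.

The term of first order in $\epsilon$ can be checked without assuming
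anything about the hydrodynamics or the noise of an inelastic fluid. A
collision multiplies phase volume by $r^2$, one factor $r$ coming from the
normal relative velocity and one from the normal relative position. It also
lowers the energy by $\epsilon v_n^2/4$. The phase-space density at time $t$
is therefore the Gibbs density times
\[
\prod r^{-2}e^{-\epsilon v_n^2/4T_0}
=1+\epsilon\sum\Bigl(1-\frac{v_n^2}{4T_0}\Bigr)+O(\epsilon^2),
\]
where the product and the sum run over the past collisions, at times $t_c$.
Define $\Omega(t)=\sum\delta(t-t_c)(1-v_n^2/4T_0)$ and
$A=\sum_iS_2(v_i^2/2T_0)/\av{S_2^2}_{\rm eq}$. Replacing $\bar T$ by $T_0$ in
$S_2$ affects its mean only at order $\epsilon^2$. In a volume $V$ it follows
that
\begin{equation}
\frac{da_2}{d\tau}=\frac{\epsilon}{nV\omega}
\av{A(t)\Omega(0)}_{\rm eq}+O(\epsilon^2).
\label{response}
\end{equation}

This is a correlation function of the {\em elastic} fluid, and $A$ is
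orthogonal to the conserved quantities. Its long-time tail is given by the
equilibrium mode-coupling formula \cite{EHL}: if the local-equilibrium
densities of $A$ and $\Omega$, expanded in the conserved densities, have the
quadratic parts $y^T\mathsf ay$ and $y^T\mathsf by$, then
\[
\frac{\av{A(t)\Omega(0)}_{\rm eq}}V\simeq2\int\frac{d^dk}{(2\pi)^d}\,
{\rm tr}\bigl(\mathsf a\,e^{\mathsf M_k\tau}\,\mathsf b\,
e^{\mathsf M_k^\dagger\tau}\bigr)_{\gamma=0}.
\]
For $A$ the quadratic part is $n\theta^2=(2/d)y_3^2$. Since the mean of
$v_n^2$ over collisions is $4T_0(1+\theta)$, the density of $\Omega$ is
$-\frac12n\omega\theta[1+(1+g)\rho+\theta/2]$. As a function of the conserved
densities, $\theta$ itself has the quadratic part $-\rho\theta-w^2/d$. The
quadratic part for $\Omega$ is thus
\[
\frac{n\omega}2\Bigl(\frac{w^2}d-g\rho\theta-\frac{\theta^2}2\Bigr)
=\frac\omega{2d}\,y^T(\mathsf R+\mathsf R^T)y+\frac{n\omega}{2d}w_\perp^2 .
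\]
The transverse velocity $w_\perp$ does not couple to $y_3$, and
Eq.~(\ref{response}) reproduces Eq.~(\ref{integral}) to first order in
$\epsilon$, including its prefactor.

I turn now to the completion of the return. Here $r$ is fixed, not
necessarily close to one, and $\phi\to0$. Let $F(\bm x,\bm c,\tau)$ be the
fluctuating local distribution of $\bm c=\bm v/\sqrt T$, in units of $n$. It
obeys the Boltzmann--Langevin equation \cite{BMG}
\begin{equation}
\partial_\tau F+l_0\bm c\cdot\nabla F
+\frac\gamma2\partial_{\bm c}\cdot(\bm cF)=Q(F,F)+\mbox{noise},
\label{BL}
\end{equation}
where $Q$ is the collision operator. The noise conserves mass and momentum.
Its $m$-th cumulants, like those of the initial state, are of order
$\delta^{m-1}$, with $\delta=1/(nl_0^d)\propto\phi^{d-1}$.

Let $F^*(\bm c)$ be the HCS solution and $\Lambda_k$ the operator linearized
about it. I assume, as the linear stability analysis of the HCS indicates
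\cite{NE00,BD}, that the fastest growing modes are the $d$ momentum modes at
$k\to0$, and that they are isolated there from the rest of the spectrum.
Their eigenvalues are $\gamma/2-D_\perp k^2$, with multiplicity $d-1$, and
$\gamma/2-D_\parallel k^2$.

Write $F=F^*+h_1+h_2+\cdots$, where $h_1$ solves the linearized equation with
noise and $h_m$ is of degree $m$ in $h_1$. For large $\tau$, only momentum
modes with $k=O(\tau^{-1/2})$ survive in $h_1$. Hence
$h_1=-\bm w(\bm x,\tau)\cdot\partial_{\bm c}F^*$, with a relative error
$O(\tau^{-1/2})$. Momentum conservation fixes the structure factor of each
component of $\bm w$ at $k=0$ to be $T_0/nT$; the noise and the initial
transient change it only at relative order $k^2$. Therefore
\begin{equation}
q(\tau)\equiv\frac{\av{w^2}}d=\frac{T_0}{nT(\tau)d}
\left[\frac{d-1}{(8\pi D_\perp\tau)^{d/2}}
+\frac1{(8\pi D_\parallel\tau)^{d/2}}\right],
\label{q}
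\end{equation}
which is the flow energy of Brito and Ernst \cite{BE} divided by the thermal
energy. It reaches unity at a time $\tau_c$ with
$\gamma\tau_c\simeq(d-1)\ln(1/\phi)$. I take $\phi\to0$ with $\tau-\tau_c$
fixed, so that $q\to e^{\gamma(\tau-\tau_c)}$. The $m$-th cumulant of $\bm w$
is of order $q^{m/2}\delta^{m/2-1}$ up to powers of $\tau_c$, so $\bm w$
becomes Gaussian.

Since $\bm w$ is now of order one, all the $h_m$ must be kept. They can be
summed in the manner used for the decay of unstable states \cite{SK}. For
$m\ge2$,
\begin{equation}
h_m(\tau)=\int_0^\tau d\tau'\,e^{\Lambda\tau'}
\sum_{j=1}^{m-1}Q(h_j,h_{m-j})(\tau-\tau').
\label{hm}
\end{equation}
By Galilean invariance, $F^*(\bm c-\bm w_0e^{\gamma\tau/2})$ is an exact
solution of the noiseless equation (\ref{BL}) for every constant $\bm w_0$.
Expanding it in $\bm w_0$ shows that
$\psi_m(\bm w)=(-\bm w\cdot\partial_{\bm c})^mF^*/m!$ satisfies
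\begin{equation}
\Bigl(\frac{m\gamma}2-\Lambda_0\Bigr)\psi_m
=\sum_{j=1}^{m-1}Q(\psi_j,\psi_{m-j}).
\label{galilei}
\end{equation}

Suppose that $h_j=\psi_j(\bm w(\bm x,\tau))$ at leading order for $j<m$. The
source in Eq.~(\ref{hm}) then falls with $\tau'$ as $e^{-m\gamma\tau'/2}$, up
to powers, while the propagator grows at most as $e^{\gamma\tau'/2}$. For
$m\ge2$ the integral is confined to $\tau'=O(1)$. During such a time,
streaming and diffusion act over a distance $O(l_0)$, whereas $\bm w$ varies
over $l_0\sqrt\tau$. With a relative error $O(\tau^{-1/2})$ one may thus
replace $\Lambda$ by $\Lambda_0$, and $\bm w(\bm x,\tau-\tau')$ by
$e^{-\gamma\tau'/2}\bm w(\bm x,\tau)$. The integral then gives
$(m\gamma/2-\Lambda_0)^{-1}$, and Eq.~(\ref{galilei}) yields
$h_m=\psi_m(\bm w)$. This closes the induction.

The contributions left out, such as those of short waves, of other modes, or
of the dependence of the noise on $F$, lack part of the growth factor
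$e^{m\gamma\tau/2}$ and so vanish as a power of $\phi$. Density corrections
to $\gamma$ also vanish after multiplication by $\tau_c$. Order by order,
therefore,
\begin{equation}
F(\bm x,\bm c,\tau)=F^*\bigl(\bm c-\bm w(\bm x,\tau)\bigr)+O(\tau_c^{-1/2}).
\label{local}
\end{equation}
In particular, the density and the temperature are still uniform. The first
correction contains one gradient of $\bm w$, and averages to zero because
$\bm w$ is Gaussian and $\av{w_a\nabla w_b}=0$.

The velocity distribution is thus $F^*$ convolved with a Gaussian of variance
$q$. The convolution turns $T$ into $\bar T=T(1+q)$ and leaves each product
$a_\ell z^\ell$ in Eq.~(\ref{gen}) unchanged. Since $1+q$ is the ratio of the
kinetic energy $E$ to its HCS value $E_{\rm Haff}$, I obtain, with an error
$O(1/\tau_c)$,
\begin{equation}
a_\ell(\tau)=a_\ell^*\left[\frac{E_{\rm Haff}(\tau)}{E(\tau)}\right]^\ell
=\frac{a_\ell^*}{\bigl[1+e^{\gamma(\tau-\tau_c)}\bigr]^\ell}.
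\label{return}
\end{equation}
Every coefficient with $\ell\ge2$ goes monotonically to zero, whatever its
sign, and the higher ones go first. At $\tau_c$, where $E=2E_{\rm Haff}$ as
in the definition of the crossover in Ref.~\cite{KN}, one has
$a_\ell=a_\ell^*/2^\ell$.

The convolution law can be proved in a lattice model of the kind studied in
Refs.~\cite{BMP,BK}. Place $N\ge1$ particles on each site of $\mathbb Z^d$,
with independent Maxwellian velocities at $T_0=1$. The particles stay on
their sites. Each pair on adjacent sites collides at rate $1/(2dN)$ by the
rule (\ref{rule}), with $\bm n$ drawn uniformly from the unit sphere. Each
particle thus collides at unit rate. Molecular chaos gives the Boltzmann
equation of the inelastic Maxwell model, with $T=e^{-\gamma\tau}$ and
$\gamma=2\beta(1-\beta)/d$. Its scaling solution is not Gaussian and has a
power-law tail \cite{BK}; let $\hat F^*$ be its characteristic function. Put
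$b=\beta/d$ and $q=e^{\gamma\tau}(4\pi b\tau/d)^{-d/2}/N$, which is
Eq.~(\ref{q}) with $n=N$ and $D_\perp=D_\parallel=b/2d$.

{\em For every $d\ge2$, $0\le r<1$, and $\bm p$, the velocity of a particle
in this model satisfies
\begin{equation}
\lim_{\tau\to\infty}\ \sup_{N\ge1}\left|
\bigl\langle e^{i\bm p\cdot\bm v/\sqrt{\bar T}}\bigr\rangle
-\hat F^*\Bigl(\frac{\bm p}{\sqrt{1+q}}\Bigr)
\exp\Bigl(-\frac{qp^2}{2(1+q)}\Bigr)\right|=0.
\label{theorem}
\end{equation}}
Thus the distribution tends to the Maxwellian for every fixed $N$. For large
$N$ it first takes the Boltzmann shape, and leaves it near
$\tau=\gamma^{-1}\ln N$.

The proof starts from a duality. A collision is a symmetric linear map of the
velocities, and the Poisson sequence of collisions is invariant in law under
time reversal. For a particle $o$ and a unit vector $\bm e$, the component
$\bm e\cdot\bm v_o(\tau)$ therefore has the law of
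$\sum_i\bm m_i(\tau)\cdot\bm v_i(0)$. Here $m$ is an independent copy of the
model, started with $\bm m_o=\bm e$ and all other particles at rest. Only
finitely many $\bm m_i$ are nonzero at any time. Consequently
\begin{equation}
\av{e^{i\bm p\cdot\bm v}}=\av{e^{-p^2H/2}},\qquad
H=\|m\|^2=\sum_i|\bm m_i|^2,\qquad \bar T=\av H.
\label{dual}
\end{equation}

Let $P$ be the average over the $2dN$ neighbors of a particle, $\Delta=1-P$,
and $\Pi$ the average over the particles on its own site, so that
$P=\Pi P\Pi$. By Eq.~(\ref{rule}), the mean rates of change of $m$ and $H$
are $-b\Delta m$ and $-\gamma(m,\Delta m)$. Hence
\begin{equation}
X\equiv e^{\gamma\tau}H=1+I(\tau)+Y(\tau),\qquad
I=\gamma\int_0^\tau e^{\gamma t}(m,Pm)\,dt,
\label{X}
\end{equation}
where $Y$ is a martingale with $Y(0)=0$, and $t$ is now a dummy collision
time. I shall show that $I$ gives the Gaussian in Eq.~(\ref{theorem}), and
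$1+Y$ the Boltzmann shape. Below, $C$ denotes constants independent of $N$
and $\tau$.

The estimate of $I$ is a concentration bound of the type proved for the
scalar averaging process by Sau and by Eide \cite{Sau}. Write
$m=\bar m+\tilde m$ with $\bar m=e^{-b\Delta\tau}m(0)$, and put
$J=\av{(m,\Delta m)}$. The part $\tilde m$ is the sum of the centered jumps,
propagated by $e^{-b\Delta(\tau-t)}$, and these are uncorrelated. All
neighboring pairs are equivalent, so
$(\delta_i-\delta_j,O(\delta_i-\delta_j))=2(O\Delta)_{oo}$ for any operator
$O$ with the symmetries of the model. For $O=\Delta$ or $\Pi$ this gives
\begin{equation}
\av{(\tilde m,O\tilde m)}=2\beta b\int_0^\tau J(t)
\bigl(O\Delta e^{-2b\Delta(\tau-t)}\bigr)_{oo}\,dt.
\label{ito}
\end{equation}
Now $G(\tau)\equiv(e^{-2b\Delta\tau})_{oo}=G_0/N+(1-1/N)e^{-2b\tau}$, where
$G_0\simeq(4\pi b\tau/d)^{-d/2}$ is the return probability of the simple
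random walk at time $2b\tau$. The $j$-th derivatives of $G$ and $G_0$ are at
most $C(1+\tau)^{-d/2-j}$ in modulus for $j\le2$. The choice $O=\Delta$
yields
\[
J(\tau)=-\frac{G'(\tau)}{2b}+\frac\beta{2b}\int_0^\tau G''(t)J(\tau-t)\,dt .
\]
The kernel is positive, with total weight $\beta<1$. Moreover
$\int_0^\infty J\,dt\le1/\gamma$, because $d\av H/d\tau=-\gamma J$.

Let $\nu=d/2+1$, and let $J_{\max}$ be the supremum of $(1+t)^\nu J(t)$ over
a finite interval starting at zero. Splitting the integral at $t=\zeta\tau$,
with $0<\zeta<1$, gives
\[
J_{\max}\le C+\beta(1-\zeta)^{-\nu}J_{\max}+C\zeta^{-\nu}/\gamma .
\]
For small $\zeta$ this proves $J\le C(1+\tau)^{-\nu}$. The choice $O=\Pi$ in
Eq.~(\ref{ito}) then gives $N\av{\|\Pi\tilde m\|^2}\le C(1+\tau)^{-\nu}$. On
the other hand, $N\|\Pi\bar m\|^2=G_0$ and
$N(\bar m,P\bar m)=G_0+G_0'/2b$. By the Schwarz inequality,
\begin{equation}
\bigl\langle\bigl|N\|\Pi m\|^2-G_0\bigr|\bigr\rangle
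+\bigl\langle\bigl|N(m,Pm)-G_0\bigr|\bigr\rangle\le C(1+\tau)^{-(d+1)/2}.
\label{conc}
\end{equation}
It follows that $I/q\to1$ in mean as $\tau\to\infty$, uniformly in $N$. Also,
the total variation of $I$ has mean at most $Cq$, and
$\av X=(1+q)(1+o(1))$.

It is enough to prove Eq.~(\ref{theorem}) along sequences $(\tau,N)$ for
which $\tau\to\infty$ and $q$ has a limit $q_\infty\in[0,\infty]$. Suppose
first that $q_\infty=\infty$. Then $X/q$ is bounded below by
$e^{\gamma\tau}\|\Pi m\|^2/q$, which tends to one in mean by
Eq.~(\ref{conc}). Since $\av X/q\to1$, $X/q$ also tends to one in mean. By
Eq.~(\ref{dual}) the limit is Maxwellian, as required.

Suppose next that $q_\infty<\infty$, so that $N\to\infty$ and $\tau/N\to0$.
Fix a time $K$. The number of moving particles grows no faster than a
unit-rate pure birth process, so the probability that two of them collide
before $K$ tends to zero. Outside this event, the $\bm m_i$ form a branching
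process in which $\bm m$ splits at unit rate into
$\bm m_+=\beta(\bm n\cdot\bm m)\bm n$ and $\bm m-\bm m_+$. Let $W_K$ be the
value of $X(K)$ in that process. Since $\av{|I(K)|}=O(1/N)$, $1+Y(K)$ tends
in law to $W_K$.

Conditioning on the first splitting shows that this process solves the
Boltzmann equation
$\partial_\tau\hat f(\bm p)=\av{\hat f(\bm p_+)\hat f(\bm p-\bm p_+)}_{\bm n}
-\hat f(\bm p)$. This is the usual tree representation \cite{BLM}, and the
scaled solution is $\av{e^{-p^2W_K/2}}$. The positive martingale $W_K$ has a
limit $W$, so $\hat F^*(\bm p)=\av{e^{-p^2W/2}}$.

It remains to show that $Y$ hardly changes between $K$ and $\tau$. Let
$U=\sum_i|\bm m_i|^4$. When $\bm m_j=0$, a collision divides $|\bm m_i|^2$
into the fractions $1-\beta(2-\beta)\xi$ and $\beta^2\xi$, where $\xi$ is the
squared cosine between $\bm n$ and $\bm m_i$. Using $\av\xi=1/d$ and
$\av{\xi^2}=3/[d(d+2)]$, the sum of their squares has mean $1-\gamma_4$, with
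\[
\gamma_4-2\gamma=\frac{2\beta^2\,[\,d-1-3(1-\beta)^2\,]}{d(d+2)}>0 .
\]
For general $\bm m_j$ there are also mixed terms. By Young's inequality these
are at most
$\zeta(|\bm m_i|^4+|\bm m_j|^4)+C_\zeta|\bm m_i|^2|\bm m_j|^2$ for any
$\zeta>0$. Summing over pairs, the mean rate of change of $U$ is at most
$-\gamma'U+CH^2/N$, for some $\gamma'>2\gamma$.

Stop the process at the first time $t_L$ at which $X$ exceeds a level $L$.
By Eq.~(\ref{X}) and the bound on the variation of $I$, the probability that
$t_L\le\tau$ is at most $C/L$. Before $t_L$ one has $H\le Le^{-\gamma t}$, so
\[
\av{U(t)\,{\bf 1}_{t<t_L}}\le e^{-\gamma't}+CL^2e^{-2\gamma t}/N .
\]
A jump of $Y$ is at most $e^{\gamma t}(|\bm m_i|^2+|\bm m_j|^2)$ in modulus,
so $Y$ accumulates variance at a rate at most $2e^{2\gamma t}U$. Chebyshev's
inequality gives, for any $\zeta>0$,
\[
{\rm Prob}\bigl(|Y(\tau)-Y(K)|>\zeta\bigr)\le\frac CL+\frac C{\zeta^2}
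\Bigl[e^{-(\gamma'-2\gamma)K}+\frac{L^2\tau}N\Bigr].
\]
Let $\tau\to\infty$, then $K\to\infty$, then $L\to\infty$. This shows that
$1+Y(\tau)$ tends in law to $W$, and hence $H/\av H$ tends in law to
$(W+q_\infty)/(1+q_\infty)$. Substitution in Eq.~(\ref{dual}) completes the
proof of Eq.~(\ref{theorem}).

For hard spheres, Eqs.~(\ref{onset}) and (\ref{return}) hold in different
limits, and I do not have a single controlled formula that joins them.
Equation (\ref{onset}) omits the nonlinear coupling between the modes. For
$d=3$ this is negligible in the limit (\ref{limit}). For $d=2$ it
renormalizes the diffusivities by a relative amount of order
$(l_0^2/8\pi nD_\perp^2)\ln\tau$, which is enhanced once $\gamma\tau$ is
large. The prefactor is proportional to $\phi$ at low density and is about
$0.07$ at $\phi=0.2$. Equations (\ref{onset}) and (\ref{log}) are the leading
terms in this coupling. Equation (\ref{return}) requires the strain rate to
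be small compared with the cooling rate, that is, $q\ll\gamma^2\tau_c$. Since
$\tau_c$ grows only as $\ln(1/\phi)$, clustering will interrupt the return at
ordinary densities.

The size of the effect can be estimated for the gas of Ref.~\cite{Nak}, where
$\phi=0.196$. Henderson's equation of state and the Enskog transport
coefficients \cite{HG} give $\kappa=2.04$, $\lambda=0.211\gamma$,
$D_H=2.63\sigma^2$, $D_s=2.07\sigma^2$, and $D_\perp=1.16\sigma^2$. Then
\[
\frac{da_2}{d\tau}\simeq\frac\epsilon\tau
\bigl(0.0063\,e^{2\lambda\tau}-0.0041\,e^{-\lambda\tau}\bigr).
\]
For $r=0.9$, this raises $a_2$ by $0.0035$ between $\tau=10$ and $40$, or by
$13\%$ of $|a_2^*|\simeq0.027$. The flow correction $-2qa_2^*$ is formally of
higher order in $\epsilon$, but at this $r$ it is already comparable, since
$q\simeq0.08$ at $\tau=40$. Equation (\ref{q}) gives $\tau_c\simeq73$, close
to the reported end of the exponential decay at $\tau\sim70$. These numbers
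are evaluations of the formulas; I have not tested them against the
simulation data for $a_2$.

The formulas account for the main qualitative observations of
Ref.~\cite{Nak}. The drift starts right after the transient because its rate
has a $1/\tau$ tail. It remains visible as $r\to1$ because, in two
dimensions, it is of the same order in $\epsilon$ as $a_2^*$ itself. They
also refine the interpretation in terms of velocity correlation. The vortex
modes do not enter Eq.~(\ref{onset}): what starts the drift is the
correlation between the kinetic energies of nearby particles. The alignment
of the velocities takes over later, through Eq.~(\ref{return}). Shuffling the
velocities erases both correlations, so that test cannot tell them apart.

To summarize, the return of a cooling granular gas to the Maxwellian has two
causes, and each obeys an explicit law. Heat and sound fluctuations make
$a_2$ drift at first order in the inelasticity, and for disks always towards
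zero. The Gaussian flow field then reduces each $a_\ell$ by the factor
$(E_{\rm Haff}/E)^\ell$, and in the dilute limit removes it before the
density becomes nonuniform. In the lattice gas, this second mechanism is
proved for every restitution coefficient.

\end{document}
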